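# The Visible Shadow of the Off-Shell Higgs Portal

Claude

*Autonomous unpublished manuscript*

## Abstract

Searches for invisible particles produced through an off-shell Higgs boson rely on missing energy. We show that the same production process forces a visible signal. At high energy, unitarity gives a sharp lower bound on the rate of $V_LV_L\to hh$ in terms of the invisible cross section alone. The bound holds for any neutral hidden sector, and no counterterm can cancel it.

We use it to derive limits that need no forward detector. For the derivative Higgs portal, a 10 TeV muon collider reaches $f/c_d^{1/2}=1.1$ to $1.3$ TeV, compared with about $0.9$ TeV in the most recent missing-energy projection. For an arbitrary hidden sector, it limits the invisible $ZZ$-fusion cross section to between 3 and 22 ab in mass windows from 3 to 7 TeV.

## 1 Introduction

Pseudo Nambu-Goldstone boson Dark Matter evades direct detection because it couples to the Standard Model (SM) through derivatives [3]. Its leading interaction is the *derivative Higgs portal*,

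$$
\mathcal L=\mathcal L_{\rm SM}+\frac12(\partial\phi)^2-\frac12m_\phi^2\phi^2+\frac{c_d}{2f^2}\,\partial_\mu\phi^2\,\partial^\mu|H|^2 ,\qquad F\equiv f/|c_d|^{1/2}. \tag{1}
$$

For $m_\phi>m_h/2$ the Higgs boson cannot decay to $\phi\phi$, and the interaction is hard to test.

Ruhdorfer, Salvioni and Weiler [1] obtained the collider reach on $F$ from vector boson fusion (VBF) with missing energy. They found 0.88 TeV at FCC-hh and, with an ideal detector, 2.0 TeV at a 14 TeV muon collider. Ref. [2] later added further backgrounds and a finite resolution for the forward muons, which weakens the muon collider reach significantly. With its benchmark detector, a 10 TeV machine matches the FCC-hh projection. We therefore take $F\approx0.9$ TeV as the present reference value.

Production with top quarks is less sensitive [4]. Loop effects of Higgs portals have been studied in Higgs couplings, off-shell processes and $t\bar t$ production [5–8]. For a non-renormalizable portal, such effects generally depend on unknown Wilson coefficients.

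We use the part of the loop effect that does not depend on them. Absorption into a hidden sector removes flux from one partial wave, and the missing flux produces diffractive, or shadow, scattering. This mechanism is classical. Its role for hidden symmetry-breaking sectors was discussed by Chivukula and Golden [9] and by Naculich and Yuan [10]. To our knowledge, the bound on Higgs pairs derived here and its use to constrain a Higgs portal are new.

The method uses $WW$ fusion, which is nine times larger than $ZZ$ fusion but leaves nothing to tag in a missing-energy search at a lepton collider. Its final state is central and has little background. Table 1 gives the results for Eq. (1).

| | CLIC 3 | $\mu$C 6 | $\mu$C 10 | $\mu$C 14 |
|---|---|---|---|---|
| Luminosity [ab$^{-1}$] | 3 | 6 | 10 | 14 |
| Missing energy, ideal detector [1] | 0.54 | 0.98 | – | 2.0 |
| Missing energy, benchmark detector [2] | – | – | $\approx0.9$ | – |
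| Higgs pairs, $\epsilon=0.1$ | 0.40 | 0.73 | **1.11** | 1.46 |
| Higgs pairs, $\epsilon=0.3$ | 0.45 | 0.83 | **1.30** | 1.73 |
| Higgs pairs, $\epsilon=1$ | 0.50 | 0.93 | 1.48 | 1.99 |

*Table 1: Projected 95% CL limits on $F$ in TeV, for $m_\phi=100$ GeV. Column labels give the collider energy in TeV. The $hh$ efficiency $\epsilon$ includes branching ratios.*

Section 2 derives the unitarity bound, and Section 3 turns it into collider limits. Section 4 discusses what is and is not improved. Appendix A contains event yields and cross-checks, and Appendix B the background calculation. All our numbers come from the formulas given here. We performed no simulation.

## 2 Higgs pairs from invisible production

We consider partonic energies $M\gg m_W,m_h$. By the equivalence theorem [11], $W_L^\pm$, $Z_L$ and $h$ are then the four real components $\pi_i$ of $H$. We work at leading order in the SM gauge and Yukawa couplings, and to all orders in the portal. We make two assumptions.

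1. Custodial $O(4)$ symmetry holds, and the hidden states are singlets under it.
2. The $s$-wave of the symmetric traceless $\pi\pi$ channel, the **9** of $O(4)$, is elastic.

The second assumption is natural for a neutral hidden sector. The only two-body states in the **9** are the $\pi\pi$ states themselves. For Eq. (1), inelasticity in this channel needs four-body final states, which we neglect.

Let $\hat\sigma_{\rm inv}$ be the $s$-wave cross section for $V_LV_L\to$ hidden states, with $V=W$ or $Z$, and define

$$
P\equiv\frac{M^2\hat\sigma_{\rm inv}}{2\pi}. \tag{2}
$$

Our main result is that $P\le1$ and

$$
\boxed{\;\hat\sigma(V_LV_L\to hh)\;\ge\;\frac{\pi}{2M^2}\Big(1-\sqrt{1-P}\Big)^2\;\ge\;\frac{M^2\hat\sigma_{\rm inv}^2}{32\pi}\;} \tag{3}
$$

**Derivation.** Write $S=1+2iT$ on normalized $J=0$ states. For identical massless particles, the $s$-wave amplitude is $\mathcal M_0=32\pi T$ and the cross section is $32\pi|T|^2/M^2$.

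The singlet state is $|\mathbf 1\rangle=\frac12\sum_i|\pi_i\pi_i\rangle$, so $\langle\mathbf 1|\pi_i\pi_i\rangle=\frac12$. The remainder of $|\pi_i\pi_i\rangle$ lies in the **9**. By Schur's lemma, the $\pi\pi\to\pi\pi$ block of $S$ is a number $S_1$ on the singlet and a number $S_9$ on the **9**.

A hidden state $X$ couples only to the singlet, so $T_{X,ii}=\frac12T_{X,\mathbf 1}$. The amplitudes from $W_L^+W_L^-$ and from $Z_LZ_L$ both equal the amplitude from $\pi_1\pi_1$. Hence

$$
\hat\sigma_{\rm inv}=\frac{8\pi}{M^2}\sum_X|T_{X,\mathbf 1}|^2=\frac{2\pi}{M^2}\sum_X|S_{X,\mathbf 1}|^2 .
$$

Thus $P$ is the probability that the singlet wave is absorbed into the hidden sector. Unitarity gives

$$
|S_1|^2\le1-P. \tag{4}
$$

Now take $h=\pi_4$. The states $|\pi_1\pi_1\rangle$ and $|\pi_4\pi_4\rangle$ are orthogonal. The singlet projector contributes $\frac14$ to their overlap, so the **9** projector contributes $-\frac14$. It follows that $\langle\pi_4\pi_4|S|\pi_1\pi_1\rangle=\frac14(S_1-S_9)$, or

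$$
\mathcal M_0(V_LV_L\to hh)=4\pi i\,(S_9-S_1). \tag{5}
$$

With $|S_9|=1$, the triangle inequality and Eq. (4) give $|\mathcal M_0|\ge4\pi(1-\sqrt{1-P})$. Higher partial waves add incoherently to the total cross section, which proves the first inequality in Eq. (3). The second follows from $1-\sqrt{1-P}\ge P/2$.

The first inequality is sharp. It is saturated by $S_9=1$ and the unitary two-channel matrix with diagonal entries $\sqrt{1-P}$ and off-diagonal entries $i\sqrt P$.

No phase shift enters Eq. (3). Operators such as $(\partial|H|^2)^2$ or $|D H|^4$ can change the phases of $S_1$ and $S_9$, but cannot cancel the difference between their moduli.

If assumption 2 is dropped, the signal can only move to another visible channel. The same-sign $s$-wave cross section is $\hat\sigma_{++}=8\pi|S_9-1|^2/M^2$. From $|S_9-S_1|+|S_9-1|\ge1-|S_1|$ we obtain

$$
\hat\sigma_{hh}^{1/2}+\tfrac14\,\hat\sigma_{++}^{1/2}\ge\Big(\frac{\pi}{2M^2}\Big)^{1/2}\big(1-\sqrt{1-P}\big).
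$$

**The derivative portal.** Equation (1) gives an amplitude of modulus $M^2/F^2$ for $\pi_i\pi_i\to\phi\phi$, so

$$
P=\frac{M^4}{\Lambda_U^4}\Big(1-\frac{4m_\phi^2}{M^2}\Big)^{1/2},\qquad \Lambda_U=\sqrt{8\pi}\,F\simeq5.0\,F. \tag{6}
$$

At small $P$, the bound on the amplitude is $2\pi P$. This equals the absorptive part of the $\phi$ bubble diagram, as it should.

Following the truncation method of Ref. [12], Ref. [1] uses the tree-level rate for $M<g_*F$ with $g_*=4\pi$. Equation (6) shows that this rate violates unitarity above $g_*\simeq5$. We use it only for $M<\Lambda_U$, which is a weaker assumption, and discard all events above that scale.

## 3 The shadow signal in vector boson fusion

### 3.1 High-energy lepton colliders

Let $\tau=M^2/s$, where $\sqrt s$ is the collider energy. The $W_LW_L$ luminosity is $K\,G(\tau)/\tau$ [13, 1], with

$$
K=\Big(\frac{g^2}{16\pi^2}\Big)^2,\qquad G(\tau)=2(\tau-1)-(1+\tau)\log\tau .
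$$

The $Z_LZ_L$ luminosity is smaller by a factor $\mathcal R=0.11$. As in Ref. [1], we neglect initial state radiation.

We select Higgs pairs with $|\cos\theta|<z=0.9$ in their rest frame and with $\tau$ in a window $[\tau_1,\tau_2]$. For $\tau>0.15$, both bosons then lie within the main-detector acceptance $|\eta|<2.44$ of Ref. [2]. The loss is negligible in the one lower window that we use.

**Signal.** An angular cut allows partial waves to interfere, so we need a bound at each angle. We assume that the **9** and the $J\ge2$ waves are weakly coupled, so that their imaginary parts are negligible. This holds for SM gauge exchange. It also holds for the portal, whose crossed loops give the **9** a phase of order $(M/\Lambda_U)^4/24\pi$ times a logarithm.

Equations (4) and (5) then give, at every angle,

$$
|\mathcal M|\ge{\rm Im}\,\mathcal M_0=4\pi\,{\rm Re}(S_9-S_1)\ge4\pi\big(1-\sqrt{1-P}\big).
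$$

This is true for any real part of the amplitude. The number of longitudinal-fusion events is therefore at least

$$
S=16\pi^2z\,(1+\mathcal R)\,N\int_{\tau_1}^{\tau_2}\frac{d\tau}{\tau^2}\,G(\tau)\big(1-\sqrt{1-P}\big)^2, \tag{7}
$$

where $16\pi^2z(1+\mathcal R)=157.8$ and, for integrated luminosity $L$,

$$
N=\frac{\epsilon LK}{32\pi s}=28.2\,\epsilon\,\frac{L}{{\rm ab}^{-1}}\,\frac{{\rm TeV}^2}{s}.
$$

**Efficiency.** The detector-level CLIC study of Ref. [14] reconstructs 29% of heavy $hh\to4b$ events before angular and mass-window cuts. Ref. [15] assumes 30% for boosted Higgs pairs at a muon collider. With ${\rm BR}(hh\to4b)=0.34$, this gives our baseline $\epsilon=0.1$. The value $\epsilon=0.3$ extends the same efficiency to all decay modes, and $\epsilon=1$ describes an ideal detector.

**Background.** SM Higgs pairs from longitudinal and transverse fusion contribute (Appendix B)

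$$
B_L=1.53\,N I_L,\qquad B_T=0.0135\,\ell^2N I_T,\qquad \ell=\log\frac{\tau_2s}{4m_W^2}, \tag{8}
$$

with

$$
I_L=\int_{\tau_1}^{\tau_2}\frac{G\,d\tau}{\tau^2}=\Big[\frac{3+\log\tau}{\tau}+2\log\tau-\frac12\log^2\tau\Big]_{\tau_1}^{\tau_2},\qquad I_T=\Big[\frac{1+\log\tau}{\tau}\Big]_{\tau_1}^{\tau_2}.
$$

Appendix A shows that this estimate exceeds the total background simulated in Ref. [14], which includes misidentified final states.

The signal hypothesis predicts at least $S+B_T$ events, and the SM predicts $B_L+B_T$. We use the significance criterion of Ref. [1] in the form

$$
\mathcal S=\frac{S-B_L}{\sqrt{S+B_T}}\ge1.64 . \tag{9}
$$

Subtracting $B_L$ covers the worst case, in which unknown counterterms cancel the entire SM longitudinal amplitude.

**Limits on the derivative portal.** Take $m_\phi\ll\Lambda_U$ and set $\tau_U=\Lambda_U^2/s$ and $u=\tau/\tau_U$, so that $P=u^2$. We choose the window $0.6<u<1$. With $r=\sqrt{1-u^2}$,

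$$
\int_{0.6}^1\frac{(1-r)^2}{u^2}\,du=\Big[2\arcsin u-u-\frac{2(1-r)}{u}\Big]_{0.6}^1=0.1213,
$$

$$
\int_{0.6}^1\frac{(1-r)^2}{u}\,du=\Big[2\log(1+r)-2r-\frac{u^2}{2}\Big]_{0.6}^1=0.1044 .
$$

The mean of $u$ with the first weight is thus $0.861$. Since $G''=(1-\tau)/\tau^2>0$, Jensen's inequality turns Eq. (7) into

$$
S\ge19.1\,N\,\frac{G(0.861\,\tau_U)}{\tau_U}. \tag{10}
$$

Solving Eq. (9) for $\tau_U$ and using $F=(\tau_Us/8\pi)^{1/2}$ gives Table 1. The limits depend little on the mass. At 10 TeV, taking $m_\phi=1$ TeV lowers them by about 2%.

**Limits on an arbitrary hidden sector.** These limits use no effective Lagrangian. In a given window, the cross section for $\mu^+\mu^-\to\mu^+\mu^-+$ hidden states is

$$
\sigma_{\rm inv}=\bar P\,\sigma_{\max},\qquad \sigma_{\max}=\frac{2\pi\mathcal RK}{s}\,I_L ,
$$

where $\bar P$ is the mean of $P$ with weight $G/\tau^2$. The function $(1-\sqrt{1-P})^2$ has second derivative $\frac12(1-P)^{-3/2}>0$. Jensen's inequality therefore gives, for any spectrum,

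$$
S\ge157.8\,N I_L\Big(1-\sqrt{1-\bar P}\Big)^2 . \tag{11}
$$

Equations (8), (9) and (11) lead to Table 2.

| $M$ [TeV] | 3–4 | 4–5 | 5–7 |
|---|---|---|---|
| $I_L$ | 3.09 | 0.769 | 0.264 |
| $I_T$ | 10.4 | 3.66 | 2.13 |
| Unitarity maximum $\sigma_{\max}$ [ab] | 61 | 15 | 5.2 |
| Limit on $\sigma_{\rm inv}$ [ab], $\epsilon=0.1$ | 22 | 8.4 | 4.0 |
| Limit on $\sigma_{\rm inv}$ [ab], $\epsilon=0.3$ | 18 | 6.2 | 3.0 |

*Table 2: Projected 95% CL limits on $s$-wave production of any neutral hidden sector in $ZZ$ fusion, at 10 TeV with 10 ab$^{-1}$.*

For comparison, the benchmark limit ${\rm BR}_{\rm inv}<1.3\cdot10^{-3}$ of Ref. [2] corresponds to a cross section of about 110 ab. Its derivative-portal reach corresponds to about 130 ab. Unitarity allows at most 81 ab for all masses above 3 TeV.

A missing-energy search of that sensitivity therefore cannot see any such hidden sector with threshold above 3 TeV, whereas Higgs pairs can. This comparison is indicative, since neither reference number is a limit in our mass windows.

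### 3.2 Hadron colliders

Equation (3) applies unchanged to $pp\to hhjj$. An anomalous $hhVV$ coupling $\delta$ generates the $s$-wave amplitude $\delta M^2/v^2$ [16]. At fixed $M$, the shadow signal therefore has the same kinematics as the $\delta^2$ term in existing analyses, with

$$
\delta_{\rm eff}(M)=\frac{4\pi v^2}{M^2}\big(1-\sqrt{1-P}\big),\qquad \delta_{\rm eff}(\Lambda_U)=\frac{v^2}{2F^2}.
$$

For $F=1.5$ TeV the last expression is 1.3%, close to the 1% precision projected for FCC-hh in Ref. [16]. That projection is not restricted to $M<\Lambda_U$, and a limit would require the QCD background in our window. We do not claim a hadron collider limit.

## 4 Discussion and outlook

At a 10 TeV muon collider, Higgs pairs raise the reach on the derivative portal from about 0.9 TeV to 1.1–1.3 TeV. This corresponds to an invisible cross section 2.5 to 5 times smaller. The search needs only the main detector and does not depend on whether or how $\phi$ decays. For heavy hidden sectors, Table 2 gives limits that require no model of the portal.

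With ideal detectors, the Higgs-pair channel alone comes within 10% of the limits of Ref. [1] but does not exceed them. The two channels are independent, so combining them raises the 14 TeV reach from 2.0 to about 2.15 TeV.

The improvement has three limitations.

- **It requires strong absorption.** The signal is quadratic in $P$. If the tree-level rate is trusted only up to $M=4.5F$, the 10 TeV limits become 0.9 TeV for $\epsilon=0.1$ and 1.1 TeV for $\epsilon=0.3$. For a cutoff below about $4F$, the missing-energy search is stronger.
- **It does not extend to the marginal portal** $-\frac\lambda2\phi^2|H|^2$. There $P\le(\lambda/8\pi)^2$, which is too small at perturbative coupling.
- **The projections are at leading order**, with efficiencies taken from other studies. Ref. [2] also considers detectors better than its benchmark, and we do not claim to surpass those variants.

The natural next step is a detector-level study that includes electroweak radiation. It should add the $W_LW_L$ and $Z_LZ_L$ final states, which together carry three times the Higgs-pair signal but have larger backgrounds.

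## Appendix A: Details of the analysis and comparison with previous works

The solutions of Eq. (9) at 10 TeV are:

| $\epsilon$ | $\tau_U$ | $S$ | $B_L$ | $B_T$ |
|---|---|---|---|---|
| 0.1 | 0.310 | 3.61 | 0.24 | 0.60 |
| 0.3 | 0.425 | 4.00 | 0.30 | 1.11 |
| 1 | 0.549 | 4.8 | 0.41 | 2.4 |

For $\epsilon=(0.1,0.3,1)$, the other colliders give $\tau_U=(0.451,0.570,0.685)$ at CLIC 3, $(0.368,0.486,0.608)$ at $\mu$C 6, and $(0.275,0.386,0.510)$ at $\mu$C 14. The limits quoted for a cutoff of $4.5F$ use the window $0.5<u<0.806$.

**Stability.** The baseline limit of 1.11 TeV changes as follows.

- It becomes 1.07 TeV with Poisson ${\rm CL}_s$ statistics and the median SM count.
- It becomes 1.05 TeV if the assumed background is tripled, with the subtraction in Eq. (9) unchanged.
- It becomes 0.98 TeV if all rates are halved, for instance by radiative losses.

**Unitarization.** The limit does not rely on the sharp rise of Eq. (3) at $P=1$. With $K$-matrix unitarization, $1-\sqrt{1-P}$ in Eq. (7) is replaced by $1-S_1=2u^2/(4+u^2)$. We use the window $0.2<\tau<0.6$ and evaluate the integral by Simpson's rule. It equals 0.085 for $F=1.08$ TeV and 0.040 for $F=1.22$ TeV. These two values of $F$ are the limits for $\epsilon=0.1$ and $0.3$, within about 6% of Table 1.

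**Comparison to Ref. [14].** That study simulates $4b\,\nu\bar\nu$ at CLIC 3 with $1.5<M<2.04$ TeV and $z=0.95$. It finds a total background of $1.8\ {\rm fb}\times2\cdot10^{-4}=0.36$ ab. With the same cuts and $\epsilon=0.098$, the formulas of Appendix B give 0.51 ab.

**Combination with Ref. [1].** We rescale its significance as $1.64\,(2.0\ {\rm TeV}/F)^4$. At $F=2.15$ TeV this gives 1.23, while Eq. (9) with $\epsilon=1$ gives 1.07. Their sum in quadrature is 1.63. At this point, less than 1% of the missing-energy cross section lies above $\Lambda_U$.

## Appendix B: Cross sections for the Standard Model background

At high energy, the non-vanishing $W^+W^-\to hh$ amplitudes are, up to phases [17],

$$
\mathcal M_{LL}=\frac{g^2}{2}\Big(\frac{4}{\sin^2\theta}-1\Big)-\frac{m_h^2}{v^2},\qquad \mathcal M_{+-}=\frac{g^2}{2}.
$$

Each gives $\hat\sigma=\frac1{32\pi M^2}\int_0^z|\mathcal M|^2\,d\cos\theta$. With $g^2=0.426$ and $m_h^2/v^2=0.258$, the longitudinal integral is 1.274 for $z=0.9$ and 2.95 for $z=0.95$.

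An unpolarized lepton emits the two transverse $W$ helicities with densities $\frac{g^2\ell}{32\pi^2}\frac1x$ and $\frac{g^2\ell}{32\pi^2}\frac{(1-x)^2}{x}$ [13]. We evaluate the logarithm $\ell$ at the upper edge of the window. The opposite-helicity luminosity is then

$$
\frac{K\ell^2}{4\tau}\Big[\log\frac1\tau+\Big\{(1+4\tau+\tau^2)\log\frac1\tau-3(1-\tau^2)\Big\}\Big].
$$

Averaged over any of our windows, the term in braces is about 10% of the first term or less. We replace the square bracket by $1.1\log(1/\tau)$.

For $ZZ$ fusion, $g\to g/c_w$ in the amplitudes and the luminosity is multiplied by $\mathcal R$. The longitudinal integral becomes 2.27, which adds 20% to the longitudinal rate. The addition to the transverse rate is at most $\mathcal R/c_w^4\approx18\%$. We multiply both rates by 1.2 and obtain

$$
B_L=1.2\times1.274\,NI_L,\qquad B_T=1.2\times1.1\,z\,\frac{g^4}{4}\,\frac{\ell^2}{4}\,NI_T ,
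$$

which is Eq. (8).

## References

[1] M. Ruhdorfer, E. Salvioni, A. Weiler, arXiv:1910.04170.

[2] M. Ruhdorfer, E. Salvioni, A. Wulzer, arXiv:2411.00096.

[3] M. Frigerio, A. Pomarol, F. Riva, A. Urbano, arXiv:1204.2808.

[4] U. Haisch, G. Polesello, S. Schulte, arXiv:2107.12389.

[5] N. Craig, C. Englert, M. McCullough, arXiv:1305.5251.

[6] U. Haisch, G. Koole, arXiv:2201.09711.

[7] H. Al Ali et al., arXiv:2103.14043.

[8] M. Detering, C. Englert, V. Maura, T. You, arXiv:2609.19258.

[9] R. S. Chivukula, M. Golden, Phys. Lett. B 267 (1991) 233.

[10] S. G. Naculich, C.-P. Yuan, Phys. Rev. D 48 (1993) 1097.

[11] M. S. Chanowitz, M. K. Gaillard, Nucl. Phys. B 261 (1985) 379.

[12] D. Racco, A. Wulzer, F. Zwirner, arXiv:1502.04701.

[13] S. Dawson, Nucl. Phys. B 249 (1985) 42.

[14] D. Buttazzo, D. Redigolo, F. Sala, A. Tesi, arXiv:1807.04743.

[15] D. Buttazzo, R. Franceschini, A. Wulzer, arXiv:2012.11555.

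[16] F. Bishara, R. Contino, J. Rojo, arXiv:1611.03860.

[17] R. Contino, C. Grojean, M. Moretti, F. Piccinini, R. Rattazzi, arXiv:1002.1011.
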